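\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\reg}{\operatorname{reg}}
\allowdisplaybreaks

\title{A Strategyproof Adaptive Process for\\ Collective Decision-Making}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An urn holds balls labeled with alternatives. In every round, a random voter compares two balls, and the loser takes the label of the winner. Brandl and Brandt showed that this process, with occasional mutations, approximates a maximal lottery. However, only voters who ignore the future are sure to be best off voting sincerely. We make the process exactly strategyproof for voters with any given discount factor. The urn evolves as before, but the decision is made by a coin that is biased toward the \emph{loser}. The resulting delay in convergence is optimal, including its leading constant.
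We then remove all assumptions on patience. Even if utilities are unrestricted and discount factors are private and arbitrarily close to 1, every voting rule can be implemented in dominant strategies, exactly, from some round on. Two converses delimit this result. With infinitely many possible discount factors, comparisons alone do not suffice. If voters may be uncertain about their own discount factors, only the rules that are already strategyproof can be implemented.
\end{abstract}

\section{Introduction}\label{sec:intro}

Since the work of \citet{Gibb73} and \citet{Satt75}, it has been understood that reasonable voting rules invite strategic voting. Randomization helps very little. \citet{Gibb77} proved that a strategyproof probabilistic rule is a mixture of rules that listen to only one voter and rules that consider only two alternatives. With $d$ alternatives and at least three voters, such a rule cannot guarantee a Condorcet winner a probability above $2/d$ \citep{BLR22}. In particular, no strategyproof rule comes close to \emph{maximal lotteries} \citep{Krew65,Fish84}, the randomized Condorcet extension that is singled out by several consistency axioms \citep{BBS16}.

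Many groups decide not once but again and again. For such groups, \citet{BrBr24} proposed an urn process that asks one voter for one pairwise comparison per round and whose decisions approximate a maximal lottery in the long run. They observed that a voter who only cares about the current round will answer sincerely, whereas a far-sighted voter may lie in order to steer the urn. They suggested discounting as a way to a stronger guarantee. This leads to a basic question. Can an ongoing process be fully strategyproof for voters who care about all future decisions, and still converge to a maximal lottery?

In this paper, we show that it can. As in the original process, two balls are drawn, a voter names the label she prefers, and the other ball is relabeled. The round's decision, however, is made by a coin that favors the label she \emph{rejected}. For the right bias, what she loses today equals the discounted value of what she gains through the urn, alternative by alternative. This holds whatever her utilities are and whatever the others do. In rare rounds, which she cannot recognize, her answer is simply implemented. These rounds make sincerity strictly optimal.

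\subsection{Strategyproofness and Discounting}

Let $\delta$ be the voters' discount factor and call $H=\delta/(1-\delta)$ their \emph{horizon}. The modified process has the following features.
\medskip

\noindent\emph{Exact incentives}: Sincere answers are optimal after every history and for every utility function that is consistent with the voter's ranking. This is Gibbard's notion of strategyproofness, applied to the whole stream of decisions. It requires no prior, no transfers, and no large electorate.
\medskip

\noindent\emph{Simplicity}: The process is time-homogeneous, needs one comparison per round, and keeps adapting when preferences change.
\medskip

\noindent\emph{Optimal speed}: With a suitable number of balls, the cumulative regret over $T$ rounds is at most $H\log d+O(H+\sqrt{dT\log d}+d\log d)$. Once $T$ exceeds about $H\log d$, every strategyproof process incurs a regret of $(1-o(1))H\log d$ at some profile.
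\medskip

None of this contradicts Gibbard's theorem. Seen from the first round, the discounted average of all decisions must still be one of his rules. What we show is that this restricts how fast decisions can respond to preferences, and not where they end up. Once the urn has settled, the discounted average of all \emph{future} decisions is itself close to a maximal lottery most of the time, and sincerity remains optimal. The price is paid in the early rounds, and the group has to be committed to the process.

\subsection{Beyond Maximal Lotteries and Known Discount Factors}

The bias of the coin depends on $\delta$. One may suspect that nothing can be done if discount factors are private and not bounded away from 1. A very patient voter cares almost exclusively about the limit of the process, and she could pose as impatient in order to manipulate that limit.

Our most general result refutes this suspicion. For \emph{every} function that maps utility profiles to lotteries, there is a mechanism in which it is a dominant strategy to report one's utilities and one's discount factor, and whose decisions follow that function exactly from some round on. The idea that impatience permits long-run implementation is due to \citet{KaLe98}. Our theorem establishes it on the entire domain of discounted expected utility over finitely many alternatives, where the loss from a lie can be arbitrarily small and the horizon arbitrarily long. The same construction makes the urn process strategyproof without any knowledge of the voters' patience.

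We also determine where these possibilities end. A process that only asks for comparisons can approximate maximal lotteries and be strategyproof for all discount factors in a given set if and only if this set is finite. Moreover, the general result depends on the form of discounting. If a voter's time preference may be a mixture of exponential ones, then the long-run outcome has to be a strategyproof rule in the static sense.

\medskip

Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states the results. Section~\ref{sec:known} contains the analysis of the urn, which is elementary. Section~\ref{sec:discussion} compares the results with earlier work. All other proofs are in the Appendix.

\section{The Model}\label{sec:model}

There are $d\ge 3$ alternatives $[d]=\{1,\dots,d\}$ and $n$ voters $[n]$. We write $\Delta$ for the set of lotteries over $[d]$, $e_i$ for the lottery with probability 1 on $i$, and $\iota$ for the uniform lottery. The $L^1$-norm is denoted by $|\cdot|$, and logarithms are natural. A \emph{profile} $R$ assigns a strict ranking of $[d]$ to each voter. A utility function $u\in\mathbb R^d$ is \emph{consistent} with a ranking if $u(i)>u(j)$ whenever $i$ is ranked above $j$.

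A \emph{voting rule} maps profiles to lotteries. It is \emph{strategyproof} if no voter can ever raise her expected utility by misreporting her ranking, for any consistent utility function.

\subsection{Maximal Lotteries}

Let $M_R(i,j)$ be the fraction of voters who rank $i$ above $j$, and let $\tilde M_R=M_R-M_R^\intercal$ be the matrix of majority margins. The \emph{regret} of a vector $x\in\mathbb R^d_{\ge0}$ is
\[
\reg_R(x)=\max_{i\in[d]}\,(\tilde M_Rx)_i .
\]
It is non-negative because $x^\intercal\tilde M_Rx=0$. A lottery is \emph{maximal} if its regret is 0. By compactness, lotteries with sufficiently small regret are close to maximal lotteries. An alternative $a$ is a \emph{Condorcet winner} if $\tilde M_R(a,j)>0$ for all $j\ne a$. If $\tilde M_R(a,j)\ge\mu$ for all $j\neq a$, then
\begin{equation}\label{eq:margin}
\reg_R(x)\ge\mu\sum_{j\ne a}x_j .
\end{equation}

\subsection{Processes and Strategyproofness}

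A \emph{process} runs in rounds $t=0,1,\dots$. In each round, it presents two (possibly equal) alternatives to one voter, who names one of them. It then makes a decision $D_t\in[d]$. The query and the decision may be random and may depend on everything that has happened before.

A \emph{strategy} of voter $v$ determines, for each round $t$ and each ordered pair $(i,j)$, the answer $\sigma_{v,t}(i,j)\in\{i,j\}$ that she would give. It may depend on the complete history before round $t$, including all earlier answers and random draws. (Mixed strategies are averages of these and need no separate treatment.) We write $\E_t$ for expectation conditional on this history. The \emph{sincere} strategy always names the higher-ranked alternative. If all voters are sincere at profile $R$, the distribution of $D_t$ is denoted by $p_t(R)$.

For a discount factor $\delta\in(0,1)$, the \emph{present value} in round $t$ is the lottery
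\[
W_t=(1-\delta)\,\E_t\sum_{s\ge t}\delta^{s-t}e_{D_s}.
\]
A voter with utility function $u$ seeks to maximize $u\cdot W_t$. The process is \emph{$\delta$-strategyproof} if the sincere strategy does so for every voter, ranking, and consistent $u$, after every history, and no matter by which rankings the other voters answer. It is \emph{strictly} $\delta$-strategyproof if, in addition, every strategy that gives an insincere answer with positive probability from round $t$ on is strictly worse. Strictness excludes processes that obtain sincerity merely by leaving voters indifferent.

\subsection{The Urn Process}\label{sec:urn}

The urn holds $N$ balls, each labeled with an alternative. Let $X_t\in\Delta$ be the distribution of labels at the start of round $t$. Fix a mutation rate $r\in(0,1)$ and a bias $b\in[0,\frac12]$. In each round, a voter is chosen uniformly at random, and the round is of one of two kinds.
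\begin{itemize}
\item \emph{Comparison round} (probability $1-r$). Two balls are drawn with replacement. The voter is told their labels and names one of them, the winner. The other label is the loser, and its ball is relabeled with the winner. The decision is the loser with probability $\frac12+b$ and the winner with probability $\frac12-b$.
\item \emph{Mutation round} (probability $r$). The voter is told two independent, uniformly random alternatives, and the one she names is the decision. Independently, a random ball receives a uniformly random label.
\end{itemize}
The voter is not told the kind of the round before she answers. Under sincere voting, $(X_t)$ is exactly the irreducible Markov chain studied by \citet{BrBr24}. Only the way in which decisions are made is new.

\section{The Results}\label{sec:results}

In words, our main finding is this:
\begin{quote}
\emph{If voters discount the future, at known or unknown rates, then exact strategyproofness places no restriction on the voting rule that is followed in the long run. For maximal lotteries and a known rate, an urn and a biased coin suffice.}
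\end{quote}

We begin with the urn.

\begin{theorem}\label{thm:urn}
Let $\delta\in(0,1)$, $H=\delta/(1-\delta)$, $N\ge 2H$, and $2d/N\le r<1$. The urn process with bias
\begin{equation}\label{eq:bias}
b=\frac{(1-r)H}{N+rH}
\end{equation}
has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is strictly $\delta$-strategyproof.
\item Under sincere voting, for every profile and every initial state, the empirical distribution of decisions converges almost surely to a lottery with regret at most $2r$.
\item If $X_0=\iota$, then for every profile $R$ and every $T$,
\[
\reg_R\Big(\sum_{t<T}p_t(R)\Big)\le\frac N2\log d+2H+2rT .
\]
For arbitrary $X_0$, the same holds with $1+\log N$ in place of $\log d$.
\end{enumerate}
\end{theorem}

For a given $T$, let $N$ be the least multiple of $d$ that is at least $\max\{2H,\sqrt{8dT/\log d},3d\}$, and let $r=2d/N$. The bound in (iii) is then at most
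\begin{equation}\label{eq:tuned}
H\log d+2H+\sqrt{8dT\log d}+\tfrac32\,d\log d .
\end{equation}

\begin{example}
Take three voters, three alternatives, and $\delta=0.99$. For $N=600$ and $r=0.01$, the bias is $b\approx0.163$, so the loser is implemented in about two out of three comparison rounds. With three voters, all margins of a Condorcet winner are at least $1/3$. By (ii) and \eqref{eq:margin}, a Condorcet winner is therefore chosen in at least 94\% of all rounds whenever there is one. By contrast, every strategyproof voting rule gives the Condorcet winner of some profile a probability of at most $2/3$ \citep{BLR22}.
\end{example}

Now suppose that each voter has her own discount factor, which only she knows. We also allow ties and outcomes that depend on cardinal utilities. Up to a positive affine transformation, every non-constant utility function lies in
\[
U=\Big\{u\in\mathbb R^d\colon \sum_iu(i)=0\text{ and }\sum_iu(i)^2=1\Big\}.
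\]
A \emph{mechanism} asks every voter $v$ for a type $(u_v,\delta_v)\in U\times(0,1)$ and returns a sequence of lotteries $p_0,p_1,\dots$. A voter of type $(u,\delta)$ values this sequence at $\sum_t\delta^t\,u\cdot p_t$.

\begin{theorem}\label{thm:private}
For every function $f\colon U^n\to\Delta$, there is a mechanism with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Whatever the others report, it is optimal for each voter to report her true type, and every report with a false utility function is strictly worse.
\item For all reports, $p_t=f(u_1,\dots,u_n)$ for all $t\ge L$, where $L$ is finite and depends only on $n$, $d$, and $\delta_1,\dots,\delta_n$.
\end{enumerate}
\end{theorem}

In particular, the decisions eventually follow $f$ at the true utilities in \emph{every} equilibrium, whatever the voters believe about each other.

In the mechanism, the voters take turns as dictators before $f$ takes over. A voter's reign ends at a time that depends on her reported discount factor, and she is compensated for its end by tiny changes to the first $2n$ lotteries. If she tells the truth, the compensation is exact, and it is as if her reign never ended. If she lies, then by her own measure part of her reign goes to her successors or to $f$. The difficulty is to arrange this for all voters and all discount factors at once. We do so with a decreasing sequence of non-negative power series that have prescribed zeros.

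The same power series can be combined with the urn.

\begin{corollary}\label{cor:private}
For every $\varepsilon>0$, there is an urn process, preceded by asking each voter for her top alternative and her discount factor, with the following properties. For every discount factor and every consistent utility function, a truthful declaration followed by sincere answers is optimal, no matter what the others declare and by which rankings they answer. After a truthful declaration, sincerity is strictly optimal after every history. Under sincere voting, the empirical distribution of decisions converges almost surely to a lottery with regret at most $\varepsilon$.
\end{corollary}

Three further results show that these statements are sharp. The first concerns speed.

\begin{theorem}\label{thm:speed}
Let $n\ge d-1$, let $K$ be an integer with $1\le K\le(d-1)/2$, and let $T\ge(H+1)\log K+1$. For every $\delta$-strategyproof process, there is a profile $R$ with
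\[
\reg_R\Big(\sum_{t<T}p_t(R)\Big)\ge\Big(1-\frac{2K}{d-1}\Big)(H\log K-H-1).
\]
\end{theorem}

For $K=\lfloor d/\log d\rfloor$, $H\ge1$, and $d\to\infty$, the right-hand side is $(1-o(1))H\log d$. This matches \eqref{eq:tuned}, including the constant, when $T\ge(H+1)\log d+1$ and $dT=o(H^2\log d)$. In this range, incentives rather than sampling error are the bottleneck.

The second result says when one can avoid asking voters for more than comparisons.

\begin{theorem}\label{thm:finite}
Let $n\ge3$ and $\Gamma\subseteq(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ is finite, then for every $\varepsilon>0$ some process is strictly $\delta$-strategyproof for all $\delta\in\Gamma$ and, at every profile, has an empirical distribution of decisions that converges almost surely to a lottery with regret at most $\varepsilon$.
\item If $\Gamma$ is infinite and a process is $\delta$-strategyproof for all $\delta\in\Gamma$, then there is a profile $R$ with a Condorcet winner $a$ such that
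$\liminf_{T\to\infty}\frac1T\sum_{t<T}p_t(R)_a\le\frac23$.
\end{enumerate}
\end{theorem}

The third result shows that Theorem~\ref{thm:private} does not follow from impatience alone. Fix discount factors $\theta_1<\theta_2<\cdots$ that converge to 1. An \emph{uncertain type} is a pair $(u,\lambda)$, where $u\in U$ and $\lambda$ is a probability distribution on $\{1,2,\dots\}$. It values a sequence of lotteries at
\[
\sum_k\lambda_k(1-\theta_k)\sum_t\theta_k^t\,u\cdot p_t .
\]
The weights of the rounds are still positive, decreasing, and summable.

\begin{theorem}\label{thm:uncertain}
Consider a mechanism for uncertain types in which truthful reporting is a dominant strategy. If $\frac1T\sum_{t<T}p_t$ converges to $f(u_1,\dots,u_n)$ for all reports, then $f$ is strategyproof. That is, $u_v\cdot f(u_v,u_{-v})\ge u_v\cdot f(u'_v,u_{-v})$ for all $v$, $u_v$, $u'_v$, and $u_{-v}$.
\end{theorem}

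We close this section with some comments on the scope of the results.

\begin{remark}[The view from later rounds]
Lemma~\ref{lem:account} below implies that $|W_t-X_t|\le3r$ in every round. \citet[Theorem~1]{BrBr24} show that for every $\tau>0$, if $r$ is small enough and $N$ is large enough given $r$, then almost surely $X_t$ is within $\tau$ of a maximal lottery in all but a fraction $\tau$ of the rounds. In these rounds, the voters' own present value is within $\tau+3r$ of a maximal lottery.
\end{remark}

\begin{remark}[Implementing the winner]
Let $n\ge3$, and choose $N$ and $r$ so that the original urn process selects Condorcet winners with long-run frequency above $2/3$. By Theorem~\ref{thm:finite}(ii), this process is manipulable for all but finitely many discount factors. Discounting alone therefore does not make it strategyproof.
\end{remark}

\begin{remark}[Changing preferences]
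The proof of Theorem~\ref{thm:urn}(i) allows the other voters' rankings to vary over time in any way that the voter cannot influence. Unforeseen changes of her own preferences are covered as well, because strategyproofness holds after every history. The bound for arbitrary $X_0$ in (iii) applies afresh after each change. We make no claim about voters who foresee changes in their own tastes, or whose fellow voters punish them for earlier answers. The latter issue does not arise in Theorem~\ref{thm:private}.
\end{remark}

\begin{remark}[Anonymity and waiting time]
The mechanism in Theorem~\ref{thm:private} treats the voters in a fixed order. Drawing the order at random preserves (i) and (ii). The waiting time $L$ grows with the number of voters, and we have not tried to optimize it.
\end{remark}

\section{The Case of a Known Discount Factor}\label{sec:known}

The proof of Theorem~\ref{thm:urn} rests on an accounting identity and a drift inequality. For arbitrary strategies, let
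\[
B_t=\frac1{nd^2}\sum_{v\in[n]}\sum_{i,j\in[d]}e_{\sigma_{v,t}(i,j)} .
\]
This lottery is determined by the history before round $t$. It is the distribution of $D_t$ in case round $t$ is a mutation round. Note that $b\le H/N\le\frac12$. Put
\[
\alpha=1-r-br\qquad\text{and}\qquad\Phi(x)=\alpha x+br\,\iota .
\]
Equation~\eqref{eq:bias} is equivalent to $bN=H\alpha$. In particular, $0<\alpha\le1-r$.

\begin{lemma}\label{lem:account}
For all strategies of the voters and all $t$,
\begin{align}
\E_t\,e_{D_t}&=\Phi(X_t)-H\,\E_t\big(\Phi(X_{t+1})-\Phi(X_t)\big)+rB_t,\label{eq:flow}\\
W_t&=\Phi(X_t)+r(1-\delta)\,\E_t\sum_{s\ge t}\delta^{s-t}B_s.\label{eq:stock}
\end{align}
\end{lemma}

\begin{proof}
Let $S_t=e_i-e_j$ if round $t$ is a comparison round with winner $i$ and loser $j$, and let $S_t=0$ otherwise. In a comparison round, the coin produces the lottery $\frac12(e_i+e_j)-bS_t$. The first summand does not depend on the answer, and its expectation over the two balls is $X_t$. Hence
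\[
\E_t\,e_{D_t}=(1-r)X_t-b\,\E_tS_t+rB_t .
\]
The urn changes according to
\[
N\,\E_t(X_{t+1}-X_t)=\E_tS_t+r(\iota-X_t).
\]
Eliminating $\E_tS_t$ gives $\E_t\,e_{D_t}=\Phi(X_t)-bN\,\E_t(X_{t+1}-X_t)+rB_t$, which is \eqref{eq:flow} because $bN=H\alpha$. After multiplication by $1-\delta$, it reads
\[
(1-\delta)\,\E_t\,e_{D_t}=\Phi(X_t)-\delta\,\E_t\Phi(X_{t+1})+r(1-\delta)B_t .
\]
The discounted sum of these equations telescopes to \eqref{eq:stock}.
\end{proof}

By \eqref{eq:stock}, the answers given in current and future comparison rounds have no effect on the present value, although they determine where the urn goes. To see where it goes, we use the harmonic numbers $h(k)=\sum_{l=1}^k1/l$, with $h(0)=0$, as a substitute for the logarithm.

\begin{lemma}\label{lem:drift}
Let $r\ge2d/N$ and let all voters be sincere at $R$. Then, for all $i$ and $T$,
\[
(1-r)\sum_{t<T}\E\,(\tilde M_RX_t)_i\le\frac N2\big(h(N)-h(NX_{0,i})\big)+\frac{rT}2 .
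\]
Moreover, $\frac1T\sum_{t<T}X_t$ converges almost surely to a lottery $\bar x$ with $(1-r)\reg_R(\bar x)\le r/2$.
\end{lemma}

\begin{proof}
Suppose that $X_t=x$ and that $k=Nx_i$ balls have label $i$. Let
\[
A^+=\sum_{j\ne i}x_jM_R(i,j)\qquad\text{and}\qquad A^-=\sum_{j\ne i}x_jM_R(j,i).
\]
Then $A^+-A^-=(\tilde M_Rx)_i$ and $A^+\le1-x_i$. The probabilities that $k$ rises and falls by one are
\begin{align*}
P^+&=2(1-r)\frac kNA^++\frac rd(1-x_i)\ge\frac{k+1}N\,2(1-r)A^+,\\
P^-&=2(1-r)\frac kNA^-+r\,\frac kN\,\frac{d-1}d\le\frac kN\big(2(1-r)A^-+r\big),
\end{align*}
where the first inequality uses $r/d\ge2/N$. A rise adds $1/(k+1)$ to $h(k)$. A fall, which is only possible if $k\ge1$, subtracts $1/k$. Hence
\[
\E_t\big(h(NX_{t+1,i})-h(NX_{t,i})\big)\ge\frac{2(1-r)(\tilde M_RX_t)_i-r}N .
\]
Taking expectations and summing over $t<T$ gives the inequality. The chain $(X_t)$ is finite and irreducible, so its averages converge almost surely and in expectation to the mean $\bar x$ of the stationary distribution. Dividing the inequality by $T$ gives the last claim.
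\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:urn}]
(i) Fix a history before round $t$ and a voter $v$ with utility function $u$. In \eqref{eq:stock}, the term $\Phi(X_t)$ is fixed, and so are the summands of each $B_s$ that belong to the other voters. Up to a constant, $u\cdot W_t$ therefore equals
\[
\frac{r(1-\delta)}{nd^2}\,\E_t\sum_{s\ge t}\delta^{s-t}\sum_{i,j\in[d]}u\big(\sigma_{v,s}(i,j)\big).
\]
The sincere strategy maximizes every summand along every path. A strategy that is insincere with positive probability makes some summand strictly smaller with positive probability.

(iii) Under sincere voting, $B_t$ is a constant lottery $B$. Summing the expectation of \eqref{eq:flow} yields
\[
\sum_{t<T}p_t(R)=\alpha\sum_{t<T}\E X_t+rT(b\,\iota+B)-H\alpha(\E X_T-X_0).
\]
Apply the $i$th row of $\tilde M_R$, whose entries lie in $[-1,1]$. Since $0<\alpha\le1-r$, the first term contributes at most the right-hand side in Lemma~\ref{lem:drift}. The second contributes at most $\frac32rT$ and the third at most $2H$. It remains to note that $h(N)-h(N/d)\le\log d$ and $h(N)\le1+\log N$.

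(ii) The vectors $e_{D_t}-\E_t\,e_{D_t}$ are bounded martingale differences, so their averages converge to 0 almost surely. Under sincere voting, $\E_t\,e_{D_t}$ is a function of $X_t$. By the ergodic theorem, its averages converge almost surely to a deterministic lottery. By bounded convergence, this lottery is the limit of $\frac1T\sum_{t<T}p_t(R)$, and (iii) bounds its regret by $2r$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Table~\ref{tab:summary} lists what can be achieved in the long run under each assumption on time preferences.

\begin{table}[tb]\footnotesize\centering
\begin{tabular}{llll}
\toprule
& Time preferences & Elicited & Long-run outcome\\
\midrule
\citet{BrBr24} & myopic & comparisons & approx.\ maximal lottery\\
\midrule
Theorem~\ref{thm:urn} & one known $\delta$ & comparisons & approx.\ maximal lottery\\
Theorem~\ref{thm:finite}(i) & $\delta$ in a finite set & comparisons & approx.\ maximal lottery\\
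Theorem~\ref{thm:finite}(ii) & $\delta$ in an infinite set & comparisons & far from Condorcet-consistent\\
Corollary~\ref{cor:private} & any private $\delta$ & top, $\delta$, comparisons & approx.\ maximal lottery\\
Theorem~\ref{thm:private} & any private $\delta$ & type & any rule, exactly\\
Theorem~\ref{thm:uncertain} & any private mixture & type & only strategyproof rules\\
\bottomrule
\end{tabular}
\caption{Long-run outcomes that are compatible with exact strategyproofness.}
\label{tab:summary}
\end{table}

\subsection{Repeated Implementation}

\textbf{\citet{KaLe98}} are the closest precursor of Theorem~\ref{thm:private}. They prove a folk theorem according to which a patient planner facing impatient agents can eventually implement any outcome function in dominant strategies. The underlying idea is postponement. Early decisions are used to learn the types, and the desired function is applied so late that distorting it is not worth the early loss. For a fixed delay to work, one needs a lower bound on the loss from a lie and an upper bound on the agents' patience. Neither bound exists in our setting, and the first is missing in Gibbard's framework even if $\delta$ is known. We therefore cancel the later effect of a report exactly instead of making it small. Theorem~\ref{thm:finite}(ii) shows that no ordinal postponement scheme can serve all discount factors below a given bound. Theorem~\ref{thm:uncertain} shows that the folk theorem is false for general impatient agents.

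\textbf{\citet{JaSo07}} and \textbf{\citet{LeSa11}} also use repetition to relax incentive constraints. In their models, preferences are drawn anew for each decision from a known distribution, and the positive results concern efficient rules in Bayesian or Nash equilibrium. In our model, preferences persist and there is no prior.

Several ingredients of our constructions are familiar. The vector $\Phi(X_t)$ acts as a promised continuation value in the sense of \citet{SpSr87} and \citet{APS90}, and \eqref{eq:flow} is the corresponding promise-keeping condition. Here, the promise is a lottery that is common to all voters and is stored physically in the urn. That different discount factors allow agents to trade across time was studied by \citet{LePa99}. Adding a small strictly truthful component to a mechanism is a standard device \citep[see, e.g.,][]{NST12}.

\subsection{Learning and Urn Processes}

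\textbf{\citet{BrBr24}} introduced the Markov chain that we use; related urns with a growing number of balls had been studied by \citet{LaLa17}. Their convergence theorem is stronger than Theorem~\ref{thm:urn}(ii) in one respect, since it locates the urn itself and not only averages. On the other hand, they give explicit bounds on $N$ only for profiles with a Condorcet winner, and their incentive guarantee is myopic. The comparison of $r/d$ with $2/N$ in Lemma~\ref{lem:drift} is borrowed from their treatment of Condorcet winners.

The potential in Lemma~\ref{lem:drift} is a discrete version of the logarithmic potential for multiplicative weights \citep{FrSc99}. The term $\sqrt{dT\log d}$ in \eqref{eq:tuned} has the order known from Exp3 \citep{ACFS02}, and algorithms of this family find maximal lotteries from non-strategic comparisons \citep{DHS+15}. Theorems~\ref{thm:urn} and~\ref{thm:speed} identify the additional cost of strategic voters. Work on learning from discounting agents in pricing and Stackelberg games uses limited or delayed reactions to keep misreports small \citep{ARS13,HLNW22}, and \citet{BiPa11} study voting rules under which lies gain little. In our processes, lies gain nothing.

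\newpage
\appendix
\section*{APPENDIX: Proofs}

Appendix~\ref{app:series} constructs the power series that schedule the dictators. Appendix~\ref{app:positive} derives Theorem~\ref{thm:private} and Corollary~\ref{cor:private} from them and proves Theorem~\ref{thm:finite}(i). Appendix~\ref{app:local} applies Gibbard's characterization to present values, which gives Theorems~\ref{thm:speed} and~\ref{thm:finite}(ii). Appendix~\ref{app:uncertain} proves Theorem~\ref{thm:uncertain}.

\section{A Nested Family of Power Series}\label{app:series}

Let $L_0=2n$. Let $c_{0,t}=\frac12$ for $t<2n$ and $c_{0,t}=1$ for $t\ge2n$. Given a sequence $(c_{k,t})_{t\ge0}$, we write $C_k(z)=\sum_tc_{k,t}z^t$. For $k\ge1$, one may think of $c_{k,t}$ as the share of round $t$ that has passed beyond voter $k$.

\begin{lemma}\label{lem:series}
Let $\eta>0$ and $\delta_1,\dots,\delta_n\in(0,1)$. There are integers $L_1<\dots<L_n$ greater than $L_0$ and real numbers $c_{k,t}$ such that for every $k\in[n]$,
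\begin{enumerate}[label=(\alph*)]
\item $L_k$ and $C_k$ depend only on $n$, $\eta$, and $\delta_1,\dots,\delta_k$,
\item $|c_{k,t}|\le\eta$ for $t<2n$, $c_{k,t}=0$ for $2n\le t<L_k$, and $c_{k,t}=1$ for $t\ge L_k$,
\item $0\le C_k(z)\le C_{k-1}(z)$ for all $z\in[0,1)$, and
\item $C_k(\delta_k)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a power series $A(z)=\sum_ta_tz^t$ with bounded coefficients and $x\in(0,1)$, let
\[
(Q_xA)(z)=\sum_{t\ge0}\Big(\sum_{s>t}a_sx^{s-t-1}\Big)z^t,
\qquad\text{so that}\qquad A(z)=A(x)+(z-x)(Q_xA)(z).
\]
The operator $Q_x$ is linear, preserves non-negativity of the coefficients, and increases their supremum norm by a factor of at most $1/(1-x)$. Call a sequence of power series \emph{vanishing} if its coefficients are uniformly bounded and each of them converges to 0. By dominated convergence, $Q_x$ maps vanishing sequences to vanishing sequences, and a vanishing sequence converges to 0 at every point of $[0,1)$.

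List each discount factor twice: $(x_1,\dots,x_{2n})=(\delta_1,\delta_1,\dots,\delta_n,\delta_n)$. For $0\le l\le2n$, put
\[
Q^{(l)}=Q_{x_l}\cdots Q_{x_1}\qquad\text{and}\qquad\Pi_l(z)=\prod_{i=1}^l(z-x_i).
\]
Each $\Pi_{2k}$ is a square and hence non-negative. Let $F_L(z)=\sum_{t\ge L}z^t$ and $\gamma_l(L)=(Q^{(l)}F_L)(x_{l+1})$ for $l<2n$. The sequence $(F_L)$ is vanishing, so
\begin{equation}\label{eq:gamma}
\gamma_l(L)\to0\quad\text{as }L\to\infty .
\end{equation}

Suppose that $L_{k-1}$ and $C_{k-1}$ have been chosen. For $L>L_{k-1}$, consider the candidate
\begin{equation}\label{eq:newton}
C_k=\Pi_{2k}\,Q^{(2k)}F_L=F_L-\sum_{l<2k}\gamma_l(L)\,\Pi_l .
\end{equation}
The second equality is Newton's interpolation formula, obtained by applying the identity for $Q_x$ repeatedly. The first expression shows that $C_k\ge0$ on $[0,1)$ and that (d) holds. The second shows that $C_k-F_L$ is a polynomial of degree less than $2k\le 2n$ whose coefficients tend to 0. Thus, (b) holds for all large $L$.

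It remains to show that $C_k\le C_{k-1}$ on $[0,1)$ for all large $L$. If $k=1$, then
\[
C_0(z)-C_1(z)=(C_0-F_L)(z)+\gamma_0(L)+\gamma_1(L)(z-\delta_1).
\]
The series $C_0-F_L$ has non-negative coefficients and constant term $\frac12$, so the claim follows from \eqref{eq:gamma}. If $k\ge2$, then
\[
(Q^{(2k-2)}F_L)(z)=\gamma_{2k-2}(L)+\gamma_{2k-1}(L)(z-\delta_k)+(z-\delta_k)^2(Q^{(2k)}F_L)(z),
\]
and therefore
\[
C_{k-1}(z)-C_k(z)=\Pi_{2k-2}(z)\Big[\big(Q^{(2k-2)}(F_{L_{k-1}}-F_L)\big)(z)+\gamma_{2k-2}(L)+\gamma_{2k-1}(L)(z-\delta_k)\Big].
\]
The coefficients of $F_{L_{k-1}}-F_L$ are at least those of the monomial $z^{L_{k-1}}$. On $[0,1)$, the first term in the bracket is thus at least the constant term of $Q^{(2k-2)}z^{L_{k-1}}$, which does not depend on $L$. This constant is positive. Indeed, $Q_x$ maps a polynomial of degree $m\ge1$ with non-negative coefficients to a polynomial of degree $m-1$ all of whose coefficients are positive, and $L_{k-1}>2k-2$. By \eqref{eq:gamma}, the bracket is positive on all of $[0,1)$ for large $L$.

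Let $L_k$ be the least $L>L_{k-1}$ for which (b) and (c) hold. Only $x_1,\dots,x_{2k}$ enter this choice and \eqref{eq:newton}, which gives (a).
\end{proof}

Suppose now that each voter $j$ supplies a discount factor $\delta_j$ and an alternative $a_j$. For a lottery $y$, define
\[
G_y(z)=\sum_{j=1}^n\big(C_{j-1}(z)-C_j(z)\big)e_{a_j}+C_n(z)\,y .
\]

\begin{lemma}\label{lem:nested}
For all $k\in[n]$, $u\in\mathbb R^d$, $\delta\in(0,1)$, and $y\in\Delta$,
\[
u\cdot G_y(\delta)\le\sum_{j<k}\big(C_{j-1}(\delta)-C_j(\delta)\big)u(a_j)+C_{k-1}(\delta)\max_iu(i).
\]
The right-hand side depends on neither $(a_k,\delta_k)$ nor $y$. If $\delta_k=\delta$, then $G_y(\delta)$ does not depend on $y$. If, in addition, $a_k$ maximizes $u$, then equality holds.
\end{lemma}

\begin{proof}
By (c), the weights of $e_{a_k},\dots,e_{a_n}$ and $y$ in $G_y(\delta)$ are non-negative, and they sum to $C_{k-1}(\delta)$. This gives the inequality. The second claim follows from (a). If $\delta_k=\delta$, then $C_j(\delta)=0$ for all $j\ge k$ by (c) and (d). The entire weight $C_{k-1}(\delta)$ then lies on $e_{a_k}$.
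\end{proof}

\section{Unknown Discount Factors}\label{app:positive}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
Given reports $(u_j,\delta_j)_{j\in[n]}$, apply Lemma~\ref{lem:series} with $\eta=1/(4dn)$. Let $a_j$ be the smallest alternative that maximizes $u_j$, and let
\[
y=f(u_1,\dots,u_n)\qquad\text{and}\qquad w=\iota+\frac1{2dn}\sum_{j=1}^nu_j .
\]
Then $w$ is a lottery all of whose entries are at least $1/(2d)$. The mechanism returns
\[
p_t=(1-c_{0,t})\,w+\sum_{j=1}^n(c_{j-1,t}-c_{j,t})\,e_{a_j}+c_{n,t}\,y .
\]

We first check that these vectors are lotteries. Their entries sum to 1. By (b), $p_t=e_{a_j}$ for $L_{j-1}\le t<L_j$, and $p_t=y$ for $t\ge L_n$. This also proves (ii) with $L=L_n$. For $t<2n$, write $y_j=e_{a_j}$ and $y_{n+1}=y$. Then
\[
p_t=\tfrac12w+\tfrac12e_{a_1}+\sum_{j=1}^nc_{j,t}\,(y_{j+1}-y_j),
\]
and every entry is at least $1/(4d)-n\eta=0$.

For (i), let voter $k$ have true type $(u,\delta)$ and fix the other reports. Her payoff is
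\[
\sum_t\delta^t\,u\cdot p_t=\Big(\frac12\sum_{t<2n}\delta^t\Big)\,u\cdot w+u\cdot G_y(\delta).
\]
The first term depends on her report only through a positive multiple of $u\cdot u_k$. By the Cauchy--Schwarz inequality, it is maximal if and only if $u_k=u$. By Lemma~\ref{lem:nested}, the second term has an upper bound that does not depend on her report, and the truthful report attains this bound.
\end{proof}

The next two proofs use the urn of Section~\ref{sec:urn} with a different rule for the decision in comparison rounds. Assume that $\varepsilon<1$, and let $r=\varepsilon/3$ and $N\ge2d/r$. Let $q_t\in\mathbb R^d$ be determined by the history before round $t$, with entries that sum to 1 and are at least $-r/d$. In a comparison round, the urn is updated as before, but the decision is drawn from the lottery $(1-r)q_t+r\iota$. Mutation rounds are unchanged. Then
\begin{equation}\label{eq:readout}
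\E_t\,e_{D_t}=(1-r)^2q_t+(1-r)r\,\iota+rB_t .
\end{equation}

\begin{lemma}\label{lem:readout}
The process just described has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\sum_t\delta^tq_t$ has the same value along all paths, then sincerity is strictly optimal after every history for a voter with discount factor $\delta$.
\item If, for all large $t$, $q_t$ is a fixed affine combination of $X_t,\dots,X_{t-m}$ for some $m$, then under sincere voting the empirical distribution of decisions converges almost surely to a lottery with regret at most $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The history before round $t$ determines $\sum_{s<t}\delta^sq_s$ and hence $\sum_{s\ge t}\delta^sq_s$. By \eqref{eq:readout}, the strategies affect $W_t$ only through the lotteries $B_s$. The claim now follows as in the proof of Theorem~\ref{thm:urn}(i).

(b) The averages of $q_t$ converge almost surely to the lottery $\bar x$ of Lemma~\ref{lem:drift}. By \eqref{eq:readout} and the law of large numbers for bounded martingale differences, the empirical distribution converges to $(1-r)^2\bar x+(1-r)r\iota+rB$. Its regret is at most $r/2+r+r\le\varepsilon$.
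\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:private}]
The voters simultaneously declare pairs $(a_j,\delta_j)$. Apply Lemma~\ref{lem:series} with $\eta=r/(5dn)$, put $c_{n,-1}=0$, and let
\[
q_t=(1-c_{0,t})\,\iota+\sum_{j=1}^n(c_{j-1,t}-c_{j,t})\,e_{a_j}+\sum_{s=0}^t(c_{n,s}-c_{n,s-1})\,X_{t-s}.
\]
The entries of $q_t$ sum to 1. If all $c_{j,s}$ with $j\ge1$ and $s<2n$ were 0, then $q_t$ would be a lottery. These numbers change each entry of the first sum by at most $n\eta$ and each entry of the second by at most $4n\eta$. Hence, all entries of $q_t$ are at least $-r/d$.

For every $\delta\in(0,1)$ and along every path,
\[
\sum_t\delta^tq_t=\Big(\frac12\sum_{t<2n}\delta^t\Big)\iota+G_Y(\delta),
\qquad\text{where}\qquad Y=(1-\delta)\sum_t\delta^tX_t\in\Delta .
\]
By \eqref{eq:readout}, the payoff of a voter with utility function $u$ and discount factor $\delta$ is, up to a constant, a positive combination of $\E\,u\cdot G_Y(\delta)$ and $\E\sum_t\delta^t\,u\cdot B_t$. A truthful declaration maximizes the first term by Lemma~\ref{lem:nested}, whatever $Y$ is. Sincere answers maximize the second term.

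After a truthful declaration, $G_Y(\delta)$ does not depend on $Y$, so Lemma~\ref{lem:readout}(a) applies. For $t\ge L_n$, $q_t$ is a fixed affine combination of $X_t,\dots,X_{t-L_n}$, so Lemma~\ref{lem:readout}(b) applies as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(i)]
Let $m=|\Gamma|$ and write
\[
\beta(z)=\prod_{\delta\in\Gamma}\frac{z-\delta}{1-\delta}=\sum_{l=0}^m\beta_lz^l .
\]
Put $q_t=\sum_l\beta_lX_{t-l}$, where $X_s=X_0$ for $s<0$. The coefficients $\beta_l$ sum to 1, and each entry of $X_t$ moves by at most $1/N$ per round. Each entry of $q_t-X_t$ thus has absolute value at most $\frac mN\sum_l|\beta_l|$, which is at most $r/d$ for large $N$. For $\delta\in\Gamma$ and $s\ge1$, the coefficient of $X_s$ in $\sum_t\delta^tq_t$ is $\delta^s\beta(\delta)=0$. Both parts of Lemma~\ref{lem:readout} apply.
\end{proof}

\section{Localized Voting Rules}\label{app:local}

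A voting rule is \emph{localized} if swapping two adjacent alternatives in one voter's ranking never changes the probability of a third alternative. It is \emph{non-perverse} if such a swap never lowers the probability of the alternative that moves up. It is \emph{unilateral} if it depends on only one voter, and a \emph{duple} if it puts all probability on two fixed alternatives.

\begin{proposition}[\citealp{Gibb77}]\label{prop:gibbard}
A voting rule is strategyproof if and only if it is localized and non-perverse. Every strategyproof voting rule is a convex combination of strategyproof rules, each of which is unilateral or a duple.
\end{proposition}

We need two variants of the bound of \citet{BLR22} on the probability of Condorcet winners, one with large margins and one that does not assume non-perversity. Like theirs, our proof symmetrizes the rule and treats unilaterals and duples separately \citep[cf.][]{Barb79}.

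\begin{lemma}\label{lem:local}
Let $g$ be a localized voting rule.
\begin{enumerate}[label=(\alph*)]
\item If $n\ge d-1$ and $K$ is an integer with $1\le K\le(d-1)/2$, then there are a profile $R$ and an alternative $a$ with $g_a(R)\le1/K$ and $\tilde M_R(a,j)\ge1-2K/(d-1)$ for all $j\ne a$.
\item If $n\ge3$, then there is a profile $R$ with a Condorcet winner $a$ such that $g_a(R)\le2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar g_a(R)$ be the average of $g_{\pi(a)}(\pi R)$ over all permutations $\pi$ of the alternatives. It suffices to prove both claims for $\bar g$, since some term of an average is at most the average. Let $R^{-1}$ be the profile in which all rankings are reversed, and let $\rho_v(a)$ be the position of $a$ in the ranking of voter $v$ in $R$. We claim that there are real numbers $\psi_v(k)$ such that for all $R$, $a$, $v$, and $k$,
\begin{equation}\label{eq:additive}
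\bar g_a(R)+\bar g_a(R^{-1})=\sum_{v=1}^n\psi_v(\rho_v(a)),\qquad
\psi_v(k)=\psi_v(d+1-k),\qquad
\sum_{v=1}^n\sum_{k=1}^d\psi_v(k)=2.
\end{equation}

The rule $g^B$ that assigns probabilities in proportion to Borda scores is localized, and it strictly raises the probability of an alternative that moves up. For small $\lambda>0$, both $g^B$ and $\lambda g+(1-\lambda)g^B$ are therefore localized and non-perverse. By Proposition~\ref{prop:gibbard}, $g$ is an affine combination of strategyproof unilaterals and duples. Property \eqref{eq:additive} is preserved under affine combinations, so we only have to verify it for these rules.

If $g$ depends only on voter $v$, then $\bar g_a(R)=\phi(\rho_v(a))$ for some $\phi$ with $\sum_k\phi(k)=1$. Take $\psi_v(k)=\phi(k)+\phi(d+1-k)$, and take 0 for all other voters.

If $g$ is a localized duple on $\{i,j\}$, then swaps of other pairs leave it unchanged. Hence $g_i(R)=\chi(V_{ij})$ for some function $\chi$, where $V_{ij}$ is the set of voters who rank $i$ above $j$. It follows that
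\[
\bar g_a(R)=\frac1{d(d-1)}\sum_{a'\ne a}\big(\chi(V_{aa'})+1-\chi(V_{a'a})\big).
\]
Reversal exchanges $V_{aa'}$ and $V_{a'a}$, so $\bar g_a(R)+\bar g_a(R^{-1})=2/d$. Take $\psi_v(k)=2/(nd)$. This proves \eqref{eq:additive}.

Return to the given rule $g$ and let $\Psi(k)=\sum_v\psi_v(k)$. Applying \eqref{eq:additive} to a profile in which everybody ranks $a$ in position $k$ shows that $\Psi(k)\ge\bar g_a(R)\ge0$.

(a) By symmetry and non-negativity, $\sum_{k\le K}\Psi(k)\le1$. Choose $k\le K$ with $\Psi(k)\le1/K$. Let every voter rank alternative 1 in position $k$. Fill the $n(k-1)$ positions above it, voter by voter, by running cyclically through $2,\dots,d$. Each of these alternatives is ranked above 1 by at most $n(k-1)/(d-1)+1\le nK/(d-1)$ voters. This gives the bound on the margins, and $\bar g_1(R)\le\Psi(k)\le1/K$.

(b) Split the voters into four groups, possibly empty, each of size at most $\lceil n/4\rceil<n/2$. In $R$, everybody ranks 1 first. In $R'$, the rankings of the first group begin with $2,1$, those of the second group begin with $3,1$, and all other voters rank 1 first. Define $R''$ in the same way using the third and fourth group. Alternative 1 is the Condorcet winner of all three profiles. Each voter ranks it first in two of them and second in the remaining one. By \eqref{eq:additive},
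\[
\bar g_1(R)+\bar g_1(R')+\bar g_1(R'')\le2\Psi(1)+\Psi(2)=\Psi(1)+\Psi(2)+\Psi(d)\le2 .\qedhere
\]
\end{proof}

Given a process, let $g^\delta(R)=(1-\delta)\sum_t\delta^tp_t(R)$. A voter is free to answer all queries according to a false ranking. So if the process is $\delta$-strategyproof, then $g^\delta$ is a strategyproof voting rule and, in particular, localized.

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Take $R$ and $a$ from Lemma~\ref{lem:local}(a) for $g^\delta$. Let $m=\lfloor\log K/\log(1/\delta)\rfloor+1$. Since $H\le1/\log(1/\delta)\le H+1$, we have $H\log K\le m\le T$. Moreover, $\delta^t\ge1/K$ for all $t<m$, and thus
\[
\sum_{t<m}p_t(R)_a\le K\sum_t\delta^tp_t(R)_a=\frac{K\,g^\delta_a(R)}{1-\delta}\le H+1 .
\]
The expected number of rounds $t<T$ in which $a$ is not chosen is therefore at least $H\log K-H-1$. The theorem follows from \eqref{eq:margin}.
\end{proof}

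\begin{proof}[Proof of Theorem~\ref{thm:finite}(ii)]
We first show that $g^\delta$ is localized for values of $\delta$ arbitrarily close to 1. This is clear if $\Gamma$ accumulates at 1. Otherwise, $\Gamma$ has an accumulation point in $[0,1)$. Let $R$ and $R'$ differ by one adjacent swap that does not involve $a$. The function
\[
z\mapsto\sum_t\big(p_t(R)_a-p_t(R')_a\big)z^t
\]
is analytic on the open unit disk and vanishes on $\Gamma$. By the identity theorem, it vanishes everywhere. In this case, $g^\delta$ is localized for all $\delta\in(0,1)$.

There are only finitely many profiles. By Lemma~\ref{lem:local}(b), there is thus a single profile $R$ with a Condorcet winner $a$ such that $\liminf_{\delta\to1}g^\delta_a(R)\le2/3$. Let $A_T=\frac1T\sum_{t<T}p_t(R)_a$. Then
\[
g^\delta_a(R)=(1-\delta)^2\sum_{T\ge1}T\delta^{T-1}A_T .
\]
The weights of the $A_T$ sum to 1, and each of them tends to 0 as $\delta\to1$. Hence $\liminf_TA_T\le\liminf_{\delta\to1}g^\delta_a(R)\le2/3$.
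\end{proof}

\section{Uncertain Discount Factors}\label{app:uncertain}

We use the following result, known as Simons' inequality.

\begin{proposition}[\citealp{Simo72}]\label{prop:simons}
Let $(\phi_k)$ be a uniformly bounded sequence of real functions on a non-empty set $\Lambda$. Let $\mathcal C$ be the set of all functions $\sum_k\lambda_k\phi_k$ with $\lambda_k\ge0$ and $\sum_k\lambda_k=1$. If every function in $\mathcal C$ attains its supremum on $\Lambda$, then
\[
\sup_{\mu\in\Lambda}\,\limsup_{k\to\infty}\phi_k(\mu)\ge\inf_{\phi\in\mathcal C}\,\sup_{\mu\in\Lambda}\phi(\mu).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:uncertain}]
Fix a voter $v$, her utility function $u_v$, another utility function $u'_v$, and reports of the other voters with utility functions $u_{-v}$. Let $\Lambda$ be the set of probability distributions on $\{1,2,\dots\}$. For $\mu\in\Lambda$, let
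\[
\phi_k(\mu)=(1-\theta_k)\sum_t\theta_k^t\,u_v\cdot p_t,
\]
where $(p_t)$ is the outcome when $v$ reports $(u_v,\mu)$. Let $\phi'_k$ be the same expression for the outcome of some fixed report $(u'_v,\mu')$. Convergence of averages implies convergence of discounted averages to the same limit. So, as $k\to\infty$,
\[
\phi_k(\mu)\to u_v\cdot f(u_v,u_{-v})\quad\text{for every }\mu,
\qquad\text{and}\qquad\phi'_k\to u_v\cdot f(u'_v,u_{-v}).
\]

Fix $m$ and let $\lambda\in\Lambda$ be supported on $\{m,m+1,\dots\}$. Truthful reporting is optimal for the type $(u_v,\lambda)$. Therefore, $\sum_k\lambda_k\phi_k$ attains its supremum at $\mu=\lambda$, and this supremum is at least $\sum_k\lambda_k\phi'_k\ge\inf_{k\ge m}\phi'_k$. Proposition~\ref{prop:simons}, applied to $(\phi_k)_{k\ge m}$, yields
\[
u_v\cdot f(u_v,u_{-v})\ge\inf_{k\ge m}\phi'_k .
\]
Letting $m\to\infty$ completes the proof.
\end{proof}

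\end{document}
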